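\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
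\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\widehat{\mathbf{P}}}

\title[The category of HC bimodules for flower quivers]{The category of Harish-Chandra bimodules over quantized flower quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the abelian category of Harish-Chandra bimodules over a quantized flower quiver variety, for every complex quantization parameter and with no condition on the support. It is the module category of an explicit finite dimensional algebra whose vertices are marked permutations. This extends Wu's count of the minimally supported simple bimodules. The main tools are localization at a discriminant and a functor of Bernstein--Gelfand type.
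\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Flower quiver varieties}
Fix $n\ge2$, $\ell\ge2$ and $w\ge1$. Let $G=\GL(n)$ act on $R=\fsl_n^{\oplus\ell}\oplus\Hom(\C^n,\C^w)$. A point of $T^*R$ is a tuple $(X_1,\dots,X_\ell,Y_1,\dots,Y_\ell,p,q)$, and the moment map $\mu=\sum_k[X_k,Y_k]-pq$ is flat. The flower quiver variety is $\M=\mu^{-1}(0)/\!/G$.

The points of $\M$ are semisimple representations, and the symplectic leaves are indexed by representation types. Following \cite{Wu}, a leaf is \emph{relevant} if the simple summands are pairwise non-isomorphic. It has \emph{type} $(n_0;n_1,\dots,n_k)$ if the framed summand has size $n_0\ge0$ and the others have sizes $n_1,\dots,n_k$. For $w=1$ there is no simple framed representation of size $1$, and we read $(1;n_1,\dots,n_k)$ as $(0;1,n_1,\dots,n_k)$.

\subsection{Quantizations and Harish-Chandra bimodules}
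For $\lambda\in\C$ put
\[
\A_\lambda=\bigl[D(R)/D(R)\{x_R-\lambda\tr x\mid x\in\mathfrak{gl}_n\}\bigr]^G .
\]
The signs are those of \cite{Wu}: the identity matrix gives minus the Euler field of $\Hom(\C^n,\C^w)$. With the Bernstein filtration, $\gr\A_\lambda=\C[\M]$.

Let $\A$ be a filtered algebra with $[\A_{\le i},\A_{\le j}]\subset\A_{\le i+j-2}$. A filtration on an $\A$-bimodule $\B$ is \emph{good} if it is bounded below, $[\A_{\le i},\B_{\le j}]\subset\B_{\le i+j-2}$, and $\gr\B$ is finitely generated. The bimodules admitting one form the abelian category $\HC(\A)$ of Harish-Chandra (HC) bimodules. The \emph{support} $V(\B)$ is that of the Poisson module $\gr\B$. It is a closed union of leaves.

\subsection{Goal and structure of the paper}
The main theorem of \cite{Wu} concerns the minimal relevant leaf, of type $(0;1,\dots,1)$. Its closure is the support of exactly $n!$ simple HC bimodules if $\lambda$ is an integer with $\lambda\le-(n-1)(\ell-1)$ or $\lambda\ge(n-1)(\ell-1)+w$, and of none otherwise. Other leaves are proposed there as future work. Our goal is to describe all of $\HC(\A_\lambda)$, including the extensions, for all $\lambda$.

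Let $m\le\infty$ be the order of $\lambda$ in $\C/\ZZ$, and put
\begin{gather*}
d=\lfloor n/m\rfloor,\qquad c_j=n-(d-j+1)m\quad(1\le j\le d),\\
r=\#\{j\mid \lambda\le-(\ell-1)c_j\ \text{ or }\ \lambda\ge(\ell-1)c_j+w\}.
\end{gather*}
If $m=\ell=2$, we call the indices $1,\dots,d$ \emph{special}. If $m=w=2$ and $n$ is odd, we call the index $0$ special. There are no other special indices. For $\sigma\in S_d$ set $\sigma(0)=0$. A \emph{succession} of $\sigma$ is an index $1\le j\le d$ with $\sigma(j)=\sigma(j-1)+1$.

\begin{definition}\label{marked}
A \emph{marked permutation} is a triple $\xx=(\sigma,K,\epsilon)$, where $\sigma\in S_d$, $K$ is a set of successions of $\sigma$, and $\epsilon$ is a set of special indices such that $j,j+1\notin K$ for $j\in\epsilon$. It is \emph{admissible} if
\begin{enumerate}
\item[(a)] both $K$ and $\sigma(K)$ contain $\{r+1,\dots,d\}$;
\item[(b)] in the case $m=w=1$, $1\in K$ implies $2\in K$.
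\end{enumerate}
\end{definition}

Take disjoint sets $E_{ij}$, $1\le i<j\le d$, of cardinality $2(\ell-1)m^2$. Choose $t_j\in E_{j-1,j}$ for $j\ge2$, and let $t_1$ be one more element. Put
\[
\gamma(\xx)=\{t_j\mid j\in K\}\ \cup\bigcup_{i<j,\ \sigma(i)>\sigma(j)}E_{ij}.
\]
Note that $\gamma(\xx)$ determines $\sigma$ and $K$. A set $\beta$ is \emph{between} $\alpha$ and $\gamma$ if $\alpha\cap\gamma\subset\beta\subset\alpha\cup\gamma$. Two marked permutations $\xx,\yy$ \emph{span a cube} if they have the same $\epsilon$, and every set between $\gamma(\xx)$ and $\gamma(\yy)$ equals $\gamma(\zz)$ for a marked permutation $\zz$ with this $\epsilon$, admissible or not.

Let $\mathsf B_\lambda$ be the algebra with basis $\pp_{\xx\yy}$, indexed by the pairs of admissible marked permutations that span a cube. We set $\pp_{\xx\yy}\pp_{\yy\zz}=\pp_{\xx\zz}$ if $\xx,\zz$ span a cube and $\gamma(\yy)$ is between $\gamma(\xx)$ and $\gamma(\zz)$. All other products of basis elements are zero.

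\begin{theorem}\label{main}
For every $\lambda\in\C$, the category $\HC(\A_\lambda)$ is equivalent to the category of finite dimensional $\mathsf B_\lambda$-modules. In particular, its simple objects $\B_\xx$ are indexed by the admissible marked permutations. If $j_1<\dots<j_k$ are the elements of $\{1,\dots,d\}\setminus K$, then $V(\B_\xx)$ is the closure of the leaf of type $(c_{j_1};\,c_{j_2}-c_{j_1},\dots,n-c_{j_k})$. For $k=0$ it is $\M$.
\end{theorem}

Wu's theorem is the case $m=1$, $K=\emptyset$, in which admissibility means $r=n$. Let $\mathsf Z$ be the path algebra of $\bullet\rightleftarrows\bullet$ modulo both paths of length two.

\begin{corollary}\label{blocks}
Suppose that $\lambda\notin\ZZ$, or that $\ell\ge3$ and $w\ge2$. Then every block of $\HC(\A_\lambda)$ is equivalent to $\mathsf Z^{\otimes s}$-mod for some $s\ge0$. If moreover $r=d$ and there are no special indices, then
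\[
\HC(\A_\lambda)\simeq\bigoplus_{\sigma\in S_d}\mathsf Z^{\otimes s(\sigma)}\text{-mod},
\]
where $s(\sigma)$ is the number of successions of $\sigma$. In this case there are $\sum_{k=0}^d d!/k!$ simple objects.
\end{corollary}

Thus, when $\ell\ge3$ and $w\ge2$ and the $n!$ bimodules of \cite{Wu} exist, each block contains exactly one of them. This fails for $\ell=2$. For example, let $n=2$, $w\ge2$ and let $\lambda\ll0$ be an integer. There are five simple objects. They form two blocks if $\ell\ge3$, and one block if $\ell=2$.

\subsubsection{Earlier work}
Losev \cite{L21} classified the simple HC bimodules with full support over quantized conical symplectic singularities without slices of type $E_8$. Tsvelikhovskiy \cite{Ts} studied categories $\OO$ for flower quivers with $w=1$, chiefly for $n=2$, by means of a hypertoric slice. The analogous case $\ell=w=1$ corresponds to rational Cherednik algebras of type $A$. There Simental \cite{Si} classified the simple HC bimodules, and described the whole category for parameters with denominator $n$.

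\subsubsection{Restriction}
Wu works in the formal neighbourhood of the minimal leaf. We invert the discriminant $\delta$ of $X_1$ instead, as one does for Cherednik algebras \cite{BEG,Si}. By a theorem of \cite{Wu} recalled in Section \ref{leaves}, this kills no HC bimodule. In Section \ref{restriction} we obtain a faithful functor $\bullet_\dagger$ to HC bimodules over the slice algebra $\U$ of the minimal leaf. It is a variant of the restriction functors of \cite{L11,BL}.

\subsubsection{The slice algebra}
The algebra $\U$ is hypertoric. In Section \ref{modules} we study its weight modules using \cite{MVdB,BLPW}. In Section \ref{slicebimodules} we classify its simple HC bimodules. We also construct a module $\Delta$ that plays the part of the dominant Verma module in the Bernstein--Gelfand equivalence \cite{BG}.

\subsubsection{The equivalence}
Section \ref{simples} identifies the simple HC $\A_\lambda$-bimodules with the $S_n$-orbits of simple HC $\U$-bimodules. In Section \ref{category} we prove that $\B\mapsto\B_\dagger\otimes_\U\Delta$ is fully faithful and find its image. All this is done for $\operatorname{Re}\lambda\ll0$. Translation functors then give the other parameters.

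\section{Preliminaries}
\subsection{Symmetries}
The Fourier transform of the framing, combined with $X_k\mapsto X_k^t$, gives a filtered isomorphism $\A_\lambda\cong\A_{w-\lambda}$. The numbers $m,d,r$ are unchanged under $\lambda\mapsto w-\lambda$. We therefore write $\A=\A_\lambda$ and assume throughout that
\[
\kappa:=w/2-\lambda\quad\text{satisfies}\quad\operatorname{Re}\kappa\ge0 .
\]
The group $\Sp(2\ell)$ acts by linear substitutions of $X_1,\dots,Y_\ell$. Its Lie algebra lies in $\A_{\le2}$, so $\ad\fsp_{2\ell}$ is locally finite on HC bimodules.

\subsection{Change of filtration}
The following applies to $\A$ and to the slice algebra $\U$ below. Let $h=\sum x\partial_x\in\A_{\le2}$ be the Euler field in some of the coordinates. The \emph{$h$-filtration} gives degree $i-a\ge0$ to an element of $\A_{\le i}$ of $\ad h$-weight $a$. It has the same associated graded Poisson algebra as the Bernstein filtration.

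\begin{lemma}\label{basic}
\begin{enumerate}
\item A bimodule is HC if and only if $\ad h$ is locally finite on it and it has a good filtration relative to the $h$-filtration. The two kinds of filtration give the same support.
\item An element $f$ of $h$-degree $0$ is ad-locally nilpotent on any HC bimodule $\B$, and $\gr(\B[f^{-1}])=(\gr\B)[f^{-1}]$ for the $h$-filtration.
\item If $\B,\B'$ are HC, so are $\Tor_i^\A(\B,\B')$ and $\Ext^i_\A(\B,\B')$. Here $\Ext$ is taken in left modules.
\item If $J$ is the left or right annihilator of an HC bimodule $\B$, then $V(\A/J)=V(\B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), shift the filtration on the generalized $a$-eigenspace of $\ad h$ by $\lfloor\operatorname{Re}a\rfloor$. Part (2) is then clear. If $h$ is the full Euler field, the $h$-filtration is twice the order filtration. For the order filtration, goodness says that $\gr\B$ is finitely generated and that the two actions on it agree. In that setting (3) is standard: $\gr\Tor$ and $\gr\Ext$ are subquotients of the $\Tor$ and $\Ext$ of the associated graded modules, see \cite[Section 2.4]{L17}. Part (4) holds because $\B$ is finitely generated on each side.
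\end{proof}

\subsection{Two standard lemmas}
A \emph{connection} is an algebraic vector bundle with a flat connection on a smooth connected variety. Taking the fiber at a point is exact and faithful on connections and on their filtered unions.

\begin{lemma}\label{trivial}
Let $\C^*$ act on an affine space $Z$ with positive weights, and let $\mathcal F$ be a connection on a dense stable affine open subset. Suppose that the Euler field is locally finite on the sections of $\mathcal F$, and that $\mathcal F$ embeds into the restriction of a connection on $Z$. Then $\mathcal F$ is trivial.
\end{lemma}
\begin{proof}
A subconnection over a dense open set extends to $Z$. The sections of the extension form a finitely generated module, graded by the generalized eigenvalues of the Euler field. A formal flat section at $0$ is killed by this field. So it has degree $0$ and is algebraic.
\end{proof}

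\begin{lemma}\label{ff}
Let $\Phi$ be an exact functor between finite length $\C$-linear abelian categories whose simple objects have only scalar endomorphisms. Suppose that $\Phi$ sends non-isomorphic simple objects to non-isomorphic simple objects, and is injective on $\Ext^1$ between simple objects. Then $\Phi$ is fully faithful, and its image is closed under subquotients.
\end{lemma}
\begin{proof}
By the five lemma and induction on lengths, $\Phi$ is bijective on all $\Hom$ and injective on all $\Ext^1$. Hence simple subobjects of $\Phi(\B)$ come from subobjects of $\B$. By induction, all subobjects do.
\end{proof}

\section{Relevant leaves}\label{leaves}
We use the following result of Wu.

\begin{theorem}[{\cite[Section 3]{Wu}}]\label{wu}
For every $\lambda$, the support of an HC $\A_\lambda$-bimodule is a union of closures of relevant leaves.
\end{theorem}

Write $\delta(X)$ for the discriminant of the characteristic polynomial of $X$, and put $\delta=\delta(X_1)$. Only relevant leaves meet $\M^\circ=\{\delta\ne0\}$.

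\begin{lemma}\label{codim}
For a relevant leaf $\L$, the locus $\delta(X_1)=\delta(X_2)=0$ has codimension at least $2$ in $\overline\L$. Hence so does every $\Sp(2\ell)$-stable subset of $\overline\L\setminus\M^\circ$. In particular, $\L$ meets $\M^\circ$.
\end{lemma}
\begin{proof}
The boundary of $\L$ has codimension at least $2$, so we consider only $\L$. Replacing $\fsl_n$ by $\mathfrak{gl}_n$ multiplies everything by $\C^{2\ell}$. Then $\L$ is a free quotient of an open subset in a product of varieties of simple representations.

Consider one factor, of size $a$ and with representation space $R'$. Put $\eta=0$ if it is framed and $\eta=1$ otherwise. It is smooth of dimension $2\dim R'-a^2+\eta$. It suffices to show that the characteristic polynomials of $X_1,X_2$ define a map $\mu^{-1}(0)\to\C^{2a}$ with fibers of dimension at most $2\dim R'-a^2+\eta-2a$. By homogeneity it is enough to treat the zero fiber.

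The fiber of $\mu^{-1}(0)$ over $\rho\in R'$ has dimension $\dim R'-a^2+\dim\{z\in\mathfrak{gl}_a\mid z\rho=0\}$. So we need
\[
\dim\{(z,\rho)\mid z\rho=0,\ X_1,X_2\text{ nilpotent}\}\le\dim R'-2a+\eta .
\]
This is clear on the locus of scalar $z$. Non-scalar $z$ with $k$ eigenvalues and centralizer of dimension $c$ form a set of dimension at most $a^2-c+k$, and $c\le a^2-2a+2$. Each of $X_1,X_2$ contributes at most $c-k$. The other components contribute at most $\dim R'-2a^2-1+\eta$, because $qz=0$. The sum is at most $\dim R'-2a+\eta$.
\end{proof}

Give $\A^\circ=\A[\delta^{-1}]$ the $h$-filtration for the Euler field $h$ of $X_1$. Thus $\deg X_1=0$ and $\deg Y_1=2$. The next proposition is modelled on the construction of the adjoint functor in \cite{L11}.

\begin{proposition}\label{finite}
Let $\B^\circ$ be an $\A^\circ$-bimodule with a good filtration. Its $\ad\fsp_{2\ell}$-finite vectors form an HC $\A$-bimodule $\B$. The induced filtration on $\B$ is good relative to the $h$-filtration.
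\end{proposition}
\begin{proof}
The root vectors of $\fsp_{2\ell}$ are locally nilpotent on $\B$, hence on $\gr\B$, and the Cartan subalgebra is locally finite. So $\gr\B$ consists of $\fsp_{2\ell}$-finite vectors. By Lemma \ref{basic}(1), it suffices to prove that $M^{\mathrm{fin}}$ is finitely generated over $\C[\M]$ for every finitely generated Poisson $\C[\M^\circ]$-module $M$.

The associated primes of $M$ are Poisson, and $M\mapsto M^{\mathrm{fin}}$ is left exact. So we may assume that $M$ is torsion free over $\C[\overline\L]$ for a relevant leaf $\L$. Choose a finitely generated $\fsp_{2\ell}$-stable submodule $M'\subset M^{\mathrm{fin}}$ with $M'[\delta^{-1}]=M^{\mathrm{fin}}[\delta^{-1}]$. If $M''\supset M'$ is another one, the support of $M''/M'$ is $\Sp(2\ell)$-stable and misses $\M^\circ$. By Lemma \ref{codim}, $M^{\mathrm{fin}}$ lies in the intersection of the localizations of $M'$ at the height one primes of $\C[\overline\L]$. That intersection is finitely generated.
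\end{proof}

\section{The restriction functor}\label{restriction}
\subsection{The slice algebra}
Let $\Gamma$ be the graph on the vertices $0,1,\dots,n$ with $\ell-1$ edges $i\to j$ for all $1\le i\ne j\le n$, and $w$ edges $i\to0$ for all $i\ge1$. Its edge set $E$ indexes the off-diagonal entries of $X_2,\dots,X_\ell$ and the entries of $q$. Let $D$ be the Weyl algebra on $x_e,\partial_e$, $e\in E$, and put $h_e=x_e\partial_e+\frac12$. We reverse edges freely. Reversing $e$ replaces $(x_e,\partial_e,h_e)$ by $(\partial_e,-x_e,-h_e)$.

For $v\in\C^E$ and $1\le i\le n$, let $\dv_iv$ be the outflow minus the inflow at $i$. For $\chi,\chi'\in\C^n$ congruent modulo $\ZZ^n$, put
\[
\U_\Gamma(\chi,\chi')=D\Big/\sum_i\bigl((\dv_ih-\chi_i)D+D(\dv_ih-\chi_i')\bigr).
\]
These are the morphism spaces of a linear category. The space $\U_\Gamma(\chi,\chi')$ is graded by the $z\in\ZZ^E$ with $\dv z=\chi-\chi'$. Each graded piece is free of rank one over $\C[h_e]/(\dv h-\chi')$. The slice algebra of \cite{Wu} is $\U=\U_\Gamma(\kappa,\kappa)$, where $\kappa$ stands for $(\kappa,\dots,\kappa)$. It quantizes a hypertoric variety $\underline\M$, and $S_n$ acts on it.

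Let $T\subset G$ and $\h\subset\fsl_n$ consist of the diagonal matrices. Then $\{\delta\neq0\}\subset R$ equals $G\times^{T\rtimes S_n}(\hreg\times\h^{\ell-1}\times\C^E)$. Reduction in stages gives a filtered isomorphism
\begin{equation}\label{iso}
\A^\circ\cong(\D\otimes\U)^{S_n},\qquad\D=D(\hreg)\otimes D(\h^{\ell-1}).
\end{equation}
Here $D(\hreg)$ has twice the order filtration, and the other factors have the Bernstein filtration. Accordingly $\M^\circ=(T^*(\hreg\times\h^{\ell-1})\times\underline\M)/S_n$.

When $X_1\in\hreg$, the simple summands of a representation are spanned by coordinate vectors. So the leaves $\uL_\pi$ of $\underline\M$ are indexed by partitions $\pi$ of $\{0,\dots,n\}$, where the part $\pi_0\ni0$ corresponds to the framed summand. The partitions that occur are the \emph{bridgeless} ones: for $w=1$ we require $|\pi_0|\ne2$. We call an edge \emph{inner} if it lies within a part, and \emph{outer} otherwise.

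\subsection{Construction of the functor}
Put $\OO=\C[\hreg]$, and let $\B^\circ$ be an $\A^\circ$-bimodule with a good filtration. The algebra $\OO^{S_n}$ is ad-locally nilpotent on $\B^\circ$, and $\OO$ is Galois over $\OO^{S_n}$. Therefore $\widetilde\B=\OO\otimes_{\OO^{S_n}}\B^\circ$ is an $S_n$-equivariant $\D\otimes\U$-bimodule with a good filtration. Explicitly, it is the summand of $(\D\otimes\U)\otimes_{\A^\circ}\B^\circ\otimes_{\A^\circ}(\D\otimes\U)$ supported on the diagonal of $\hreg\times\hreg$.

Let $\N$ be the centralizer of $\OO\otimes D(\h^{\ell-1})$ in $\widetilde\B$. Kashiwara's lemma gives
\[
\widetilde\B=\D\otimes_\OO\N,\qquad\gr\widetilde\B=\gr\D\otimes_\OO\gr\N .
\]
Vector fields on $\hreg$ act on $\N$ by commutators. They preserve the coherent $\OO$-modules $\N_{\le j}$, which are thus connections. So $\N$ is an $S_n$-equivariant union of connections with a commuting $\U$-bimodule structure. We call such an object a \emph{family}. We recover $\B^\circ$ as $(\D\otimes_\OO\N)^{S_n}$, and subbimodules correspond to subfamilies.

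For $\B\in\HC(\A)$, let $\N(\B)$ be the family of $\B[\delta^{-1}]$. Let $\B_\dagger\in\HC(\U)$ be its fiber at a fixed point of $\hreg$. Its support is the union of the $\uL_\pi$ that lie over $V(\B)$.

\begin{proposition}\label{dagger}
\begin{enumerate}
\item The functor $\N$ is exact and fully faithful. Every subfamily of $\N(\B)$ comes from a subbimodule of $\B$.
\item The functor $\bullet_\dagger$ is exact and faithful, and respects tensor products.
\item The map $I\mapsto I_\dagger$ is a bijection from ideals of $\A$ to $S_n$-stable ideals of $\U$. For $\mathcal C=I$ or $\mathcal C=\A/I$ we have
\[
\Tor_i^\A(\mathcal C,\B)_\dagger=\Tor_i^\U(\mathcal C_\dagger,\B_\dagger),\qquad\Hom_\A(\mathcal C,\B)_\dagger=\Hom_\U(\mathcal C_\dagger,\B_\dagger).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{wu} and Lemmas \ref{codim} and \ref{basic}(2), inverting $\delta$ is faithful. In particular $\B\subset\B[\delta^{-1}]$. A subbimodule of $\B[\delta^{-1}]$ is the localization of its intersection with $\B$. Applying this to the graph of a morphism gives fullness. This proves (1). Part (2) follows, since each step of the construction respects tensor products.

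The bijection in (3) follows from (1), as $\D$ is central simple. The flat base change from $\A$ to $\D\otimes\U$ commutes with $\Tor$ and $\Hom$, and $\widetilde{\mathcal C}=\D\otimes\mathcal C_\dagger$. So the two families in question are $\Tor_i^\U(\mathcal C_\dagger,\N(\B))$ and $\Hom_\U(\mathcal C_\dagger,\N(\B))$. Compute them with a resolution of $\mathcal C_\dagger$ by free modules of finite rank, and use the exactness of the fiber functor.
\end{proof}

\section{Modules over the quantum slice algebra}\label{modules}
For a bridgeless partition $\pi$, let $\Gamma/\pi$ be obtained by contracting each part to a vertex and deleting the inner edges. Define $\U_\pi$ like $\U$, using $\Gamma/\pi$ and divergence $\kappa|\pi_i|$ at a part $\pi_i\ne\pi_0$. The next subsection applies equally to $\U$ and to $\U_\pi$.

\subsection{Chambers}
A \emph{chamber} is the set of weights of a simple weight $D$-module with respect to the $h_e$. It is a product of one factor for each edge. The factor is $\frac12+\ZZ_{\ge0}$, or $-\frac12-\ZZ_{\ge0}$, or a coset of $\ZZ$ other than $\frac12+\ZZ$. In the first two cases the edge is \emph{integral}, and we direct it so that $h_e>0$. A \emph{path} must follow these directions, and may cross non-integral edges either way.

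We only consider chambers on which $\dv\equiv\kappa$ modulo $\ZZ^n$. A chamber $\alpha$ is \emph{feasible} if it contains a weight of divergence $\kappa$. The corresponding weight spaces then form a simple $\U$-module $\LL_\alpha$. It is finite dimensional exactly when $\alpha$ has no cycle, that is, no closed path without repeated edges. We call $\lambda$ \emph{dominant} if $\operatorname{Re}\kappa>|E|$.

\begin{lemma}\label{feasible}
In a feasible chamber there is a path from every vertex to $0$. The converse holds if $\lambda$ is dominant.
\end{lemma}
\begin{proof}
Suppose the set of vertices with no path to $0$ is nonempty. Its boundary edges are integral and point inwards, so its outflow is negative. This contradicts $\operatorname{Re}\kappa\ge0$.

Conversely, take a spanning tree made of paths to $0$. On the other edges choose allowed values with $|\operatorname{Re}v_e|\le\frac12$. The equation $\dv v=\kappa$ determines the values on the tree. They lie in the correct cosets and have positive real part in the direction of $0$.
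\end{proof}

Fix a coset of $\ZZ^E$. Let $\PP=\C[[\bar h_e\mid e\in E]]/(\dv\bar h)$. Define an algebra $\Q=\bigoplus\PP\,\pp_{\alpha\beta}$, summed over the pairs of feasible chambers in the coset, by
\begin{equation}\label{mult}
\pp_{\alpha\beta}\pp_{\beta\gamma}=\Bigl(\prod_{e:\ \alpha_e=\gamma_e\ne\beta_e}\bar h_e\Bigr)\pp_{\alpha\gamma},\qquad \pp_{\alpha\beta}\pp_{\beta'\gamma}=0\quad(\beta\neq\beta').
\end{equation}
For a $\Q$-module $M$ put $M_\alpha=\pp_{\alpha\alpha}M$.

\begin{theorem}[{\cite{MVdB}, \cite[Section 3]{BLPW}}]\label{weights}
Let $v$ run over the weights of divergence $\kappa$ in the coset, and let $\alpha(v)$ be the chamber of $v$. Then $M\mapsto\bigoplus_vM_{\alpha(v)}$ identifies finite dimensional $\Q$-modules with the finite length generalized weight $\U$-modules in this coset. On the summand $v$, the element $h_e$ acts by $v_e+\bar h_e$.
\end{theorem}

The action is obtained edge by edge. The operators $x_e,\partial_e$ are invertible between adjacent weights, except between $-\frac12$ and $\frac12$, where both products equal $\bar h_e$. The same formulas turn any $\Q$-module into a $\U$-module. They send $\Q\pp_{\alpha\alpha}$ to $\U\otimes_{\mathbf P}\mathbf P^{\wedge v}$ for $v\in\alpha$, where $\mathbf P\subset\U$ is generated by the $h_e$. This $\U$-module is flat. Hence $\Tor$ between weight modules can be computed over $\Q$.

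\medskip
\emph{From here through Subsection \ref{image}, $\lambda$ is dominant.}

\subsection{Orderings and ideals}
An \emph{ordering} is an ordered partition $\oo=(\pi_0,\dots,\pi_k)$ of $\{0,\dots,n\}$ with $0\in\pi_0$ and $|\pi_i|\lambda\in\ZZ$ for $i\ge1$. If $m=w=1$ we also require $|\pi_0|\ne2$. Let $\pi(\oo)$ be the underlying partition, with $\pi_0$ split into two points if $w=1$ and $|\pi_0|=2$. It is bridgeless, and it determines the parts of $\oo$.

Let $\alpha$ be a feasible chamber. Any two vertices of $\Gamma$ are adjacent, so the strongly connected components of $\alpha$ are totally ordered. A set $F\subset\{1,\dots,n\}$ has $w|F|$ boundary edges modulo $2$. If they are all integral, it follows that $|F|\lambda\in\ZZ$. If $m=w=1$, a set $\{0,i\}$ cannot be a component, since its only inner edge would be integral. Thus the components, listed starting from the sink, form an ordering $\oo(\alpha)$.

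Fix an ordering $\oo$ and direct its outer edges towards the part of smaller index. Write $D=D_{\mathrm{in}}\otimes D_{\mathrm{out}}$. In the polynomial representation of $D_{\mathrm{out}}$, let $L_\oo$ be the span of the weights $a$ with outflow $\kappa|\pi_i|$ from each $\pi_i$, $i\ge1$. It is nonzero and finite dimensional. For an ordering $\oo'$ with the same parts, put
\[
M(\oo,\oo')=\bigoplus_{a,a'}\U_{\mathrm{in}}(\kappa-\dv a,\ \kappa-\dv a').
\]
Here $a,a'$ run over the weights of $L_\oo,L_{\oo'}$, and $\U_{\mathrm{in}}$ is the category of the graph of inner edges. In this category a product of nonzero morphisms is nonzero, because no inner $h_e$ is a constant in $\frac12+\ZZ$. So the matrix algebra $M(\oo,\oo)$ is prime.

Taking matrix coefficients of $D_{\mathrm{out}}$ on $L_\oo$ defines a homomorphism $\U\to M(\oo,\oo)$. It is surjective, since each matrix unit of $L_\oo$ is induced by a monomial times a polynomial in the outer $h_e$. Let $J_\oo$ be its kernel.

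\begin{lemma}\label{ideals}
\begin{enumerate}
\item $J_\oo$ kills $\LL_\alpha$ if and only if the outer edges of $\oo$ are integral in $\alpha$ and directed as in $\oo$. The annihilator of $\LL_\alpha$ is $J_{\oo(\alpha)}$. Distinct orderings give distinct ideals.
\item $M(\oo,\oo')$ is an HC bimodule whose support is the closure of $\uL_{\pi(\oo)}$.
\item $M(\oo,\oo')$ gives a Morita equivalence from $\U/J_{\oo'}$ to $\U/J_\oo$. On the modules $\LL_\alpha$ it redirects the outer edges and keeps the inner factors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is sufficient by construction. It is necessary because $J_\oo$ contains the polynomials in the outer $h_e$ that vanish on $L_\oo$. A nonzero ideal of $M(\oo,\oo)$ is graded, so it contains a nonzero polynomial in the inner $h_e$ placed in one diagonal entry. If $\oo=\oo(\alpha)$, the parts are strongly connected. The weights of $\LL_\alpha$ with given outer coordinates are then Zariski dense, and this polynomial acts nontrivially. Every ordering has the form $\oo(\alpha)$, so the last claim follows from the first.

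(2) Filter by the Bernstein degree in $D_{\mathrm{in}}$. Consider a $T$-invariant monomial of degree $i$. If it has only inner variables, its commutator raises degrees by at most $i-2$. Otherwise it has at least two outer variables, and both of its actions raise degrees by at most $i-2$. So the filtration is good, and the support is the reduction of the inner graph.

(3) Every proper ideal $I\subset\U$ kills some $\LL_\alpha$. Indeed, $I$ is graded, so $\U/(I+\U\mathfrak m)\neq0$ for a maximal ideal $\mathfrak m\supset I\cap\mathbf P$ of $\mathbf P$. Now let $\LL_\alpha$ be killed by $J_\oo$. It equals $\bigoplus_aY(\kappa-\dv a)$ for a simple $\U_{\mathrm{in}}$-module $Y$. By Lemma \ref{feasible}, $\alpha$ stays feasible when its outer edges are directed as in $\oo'$. So $Y(\kappa-\dv a')\ne0$ for some $a'$, and $M(\oo,\oo')M(\oo',\oo)$ does not kill $\LL_\alpha$. This product is therefore all of $M(\oo,\oo)$. The same holds with $\oo,\oo'$ exchanged, and (3) follows.
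\end{proof}

\subsection{Finite dimensional modules}
For the partition into points, the list in the next lemma is due to \cite[Section 7]{Wu}.

\begin{lemma}\label{fd}
Finite dimensional $\U_\pi$-modules are semisimple. The simple ones are the $L_\oo$ with $\pi(\oo)=\pi$.
\end{lemma}
\begin{proof}
Any two vertices of $\Gamma/\pi$ are adjacent. They are joined by at least two edges, unless $w=1$ and they are $\{0\}$ and $\{i\}$. So in a chamber without cycles each strongly connected component is either a vertex, or such a pair joined by a non-integral edge. The second case requires $m\neq1$. Together with Lemma \ref{feasible}, this gives the list.

Let $M$ be finite dimensional and $M_\alpha\ne0$. Reversing an integral edge $e$ of $\alpha$ gives a feasible chamber with a cycle, unless $e$ is the only edge between the first two components. The module $M$ vanishes on such a chamber. By \eqref{mult}, $\bar h_eM_\alpha=0$ for all edges but at most one. Since $\dv\bar h=0$, this holds for all edges. Two distinct feasible chambers $\alpha,\beta$ without cycles differ at an edge that does not touch $\pi_0$. So $\pp_{\beta\alpha}$ factors through a chamber with a cycle, and acts by zero.
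\end{proof}

\section{HC bimodules over the slice algebra}\label{slicebimodules}
\subsection{Sign twists}
A part has exactly two inner edges in two cases: $\ell=2$ and $|\pi_i|=2$ with $i\ge1$, or $w=2$ and $|\pi_0|=2$. Direct both edges $e,e'$ away from a nonzero vertex of the part. Then $x_e\partial_{e'}$, $x_{e'}\partial_e$ and $h_e-h_{e'}$ span a copy of $\fsl_2$ with infinitesimal character $h_e+h_{e'}$. By the relation at that vertex, $h_e+h_{e'}$ is diagonalizable in $\U/J_\oo$, with eigenvalues $\chi\in-\lambda+\ZZ$. The tensor factor of $\U_{\mathrm{in}}$ belonging to this part has endomorphism algebras $U(\fsl_2)_\chi$.

We call the part \emph{special} if in addition $m=2$. These algebras are then simple, so the morphism spaces between them are Morita equivalences. For $\chi=\frac12$ we get the even part of the Weyl algebra $\C\langle z,\partial_z\rangle$, with $x_e\partial_{e'}$ proportional to $z^2$. The odd part is an invertible HC bimodule over it. The Morita equivalences transport the odd part to an invertible bimodule over this factor of $\U_{\mathrm{in}}$.

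For a set $\epsilon$ of special parts, define $M(\oo,\oo',\epsilon)$ like $M(\oo,\oo')$, using this bimodule in the factors belonging to $\epsilon$. Parts (2) and (3) of Lemma \ref{ideals} still hold, except that weights are now shifted by $\frac12$ on the inner edges of these parts. By Morita equivalence, the subbimodules of $M(\oo,\oo',\epsilon)$ correspond to the ideals of the prime ring $\U/J_{\oo'}$.

\subsection{Simple bimodules}
Let $\pi$ be bridgeless. By Robbins' theorem we can direct the inner edges so that each part is strongly connected. Let $u$ be a $T$-invariant monomial in the inner $x_e$ that involves all of them. It is nonzero on $\uL_\pi$, and it vanishes on every leaf whose closure does not contain $\uL_\pi$. Lemma \ref{basic}(2) applies to $u$, with the Euler field of the inner edges. Use $T$ to normalize the coordinates of an inner spanning forest to $1$. This gives
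\begin{equation}\label{torus}
\U[u^{-1}]\cong D(T_\pi)\otimes\U_\pi,
\end{equation}
where $T_\pi$ is the torus whose coordinates are the other inner edges. We have $\dim\uL_\pi=2\dim T_\pi$. For $\pi(\oo)=\pi$,
\begin{equation}\label{generic}
M(\oo,\oo',\epsilon)[u^{-1}]\cong D(T_\pi)\prod_{b\in\epsilon}u_b^{1/2}\otimes L_\oo\otimes L_{\oo'}^*,
\end{equation}
where $u_b$ is the product of the two inner coordinates of the part $b$. These bimodules are simple and pairwise non-isomorphic.

\begin{proposition}\label{top}
Let $\B\in\HC(\U)$, and let $\uL_\pi$ be a leaf of maximal dimension in $V(\B)$. Then $\B[u^{-1}]$ is a nonzero finite direct sum of bimodules \eqref{generic}.
\end{proposition}
\begin{proof}
\textit{Step 1.} By Lemma \ref{basic}, $\B[u^{-1}]\ne0$. Each of its annihilators has the form $D(T_\pi)\otimes J$ and defines a variety of dimension $2\dim T_\pi$. So $\U_\pi$ acts on each side through a finite dimensional algebra, which is semisimple by Lemma \ref{fd}.

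The algebra $\C[T_\pi]$ is ad-locally nilpotent, so Kashiwara's lemma applies to the factor $D(T_\pi)$. The invariant vector fields on $T_\pi$ act by the locally finite operators $\ad h_e$. Consider the bimodule automorphisms $g_e=\exp(2\pi\sqrt{-1}\ad h_e)$ of $\B[u^{-1}]$. It remains to prove that $g_e=1$, except that for the two inner edges of a special part we need only $g_e=g_{e'}$ and $g_e^2=1$.

For outer edges $g_e=1$ by Lemma \ref{fd}. At each vertex, the product of the outgoing $g_e$ equals the product of the incoming ones.

\textit{Step 2.} Suppose that $e$ is inner and lies in no two-edge cut of its part. The inner graph without $e$ is then bridgeless. Choose a monomial $u'$ for it as above. As in \eqref{torus}, $\U[u'^{-1}]$ has the Weyl algebra of $e$ as a tensor factor. Each of its two generators is a $T$-invariant monomial in commuting variables divided by a power of $u'$. So both are ad-locally nilpotent on $\B[u'^{-1}]$, and Kashiwara's lemma gives $g_e=1$ there. Hence the support of $(g_e-1)\B$ does not contain $\uL_\pi$, and $g_e=1$ on $\B[u^{-1}]$.

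\textit{Step 3.} Two-edge cuts occur only in the parts with two inner edges, and in $\pi_0$ when $w=1$ and $|\pi_0|=3$. In the last case the cut consists of the two edges at $0$. The relations at their other ends give $g_e=1$.

Now let $e,e'$ be the only inner edges of a part, directed in parallel. Their $\fsl_2$ lies in $\U_{\le2}$, so it is ad-locally finite on $\B$, and $g_e=g_{e'}$. The vertex relation gives $g_e^2=1$. Suppose that $-1$ is an eigenvalue of $g_e$. In this eigenspace choose a finite dimensional $\ad\fsl_2$-submodule $V\neq0$ on which $h_e+h_{e'}$ acts by $\chi$ on the left and by $\chi'$ on the right. Since $h_e-h_{e'}=(h_e+h_{e'})-2h_{e'}$, the weights of $V$ are congruent to $\chi-\chi'+1$ modulo $2$. By Kostant's theorem on infinitesimal characters in a tensor product with $V$ \cite{Ko}, one of $\pm\chi-\chi'$ is a weight of $V$. Parity excludes the sign $+$. The sign $-$ forces $2\chi$ to be an odd integer. So $m=2$ and the part is special.
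\end{proof}

\begin{corollary}\label{slicesimples}
\begin{enumerate}
\item Objects of $\HC(\U)$, and hence of $\HC(\A)$, have finite length.
\item The socles $L(\oo,\oo',\epsilon)$ of the $M(\oo,\oo',\epsilon)$ are the simple objects of $\HC(\U)$, without repetition.
\item If all simple subobjects and simple quotients of $\B\in\HC(\U)$ have support of dimension $\dim V(\B)$, then $\B$ is semisimple.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $\B_1\supset\B_2\supset\cdots$ be a chain. Let $\uL_\pi$ have maximal dimension in $Z=\bigcup_kV(\B_1/\B_k)$, and put $I=\bigcap_{\pi(\oo)=\pi}J_\oo$. By Proposition \ref{top}, each $(\B_1/\B_k)[u^{-1}]$ is a quotient of $(\B_1/I\B_1)[u^{-1}]$, which has finite length. So dropping finitely many terms makes $Z$ smaller. Conclude by induction.

(2) The socles are simple because $\U/J_{\oo'}$ is prime. If $\B$ is simple and $\pi$ is as in Proposition \ref{top}, then $\B[u^{-1}]$ is one of the bimodules \eqref{generic}, and $\B$ is its only simple $\U$-subbimodule.

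(3) Let $L=L(\oo,\oo',\epsilon)\subset\B$. Proposition \ref{top} gives a map $\phi:\B\to L[u^{-1}]$ that is the identity on $L$. The quotient $\phi(\B)/L$ is killed by $J_\oo$ and is $u$-torsion. So it has smaller support, and therefore vanishes. Thus every simple subobject splits off.
\end{proof}

\subsection{A Verma-type module}
Divide the vertices into the \emph{atoms} $A_j=\{c_j+1,\dots,c_j+m\}$, $1\le j\le d$, and their complement $A_0$. Identify $E_{ij}$ with the set of edges between $A_i$ and $A_j$, and let $t_1$ be an edge between $A_0$ and $A_1$. Let $\mathsf T$ be a spanning tree of $\Gamma$ made of the $t_j$ and of spanning trees of the atoms.

Fix a coset whose set $E_0$ of integral edges consists of the edges between distinct atoms. In special atoms we also ask that the values lie outside $\frac12\ZZ$. A generic choice inside the atoms does this. Direct $E_0$ towards the atom of smaller index. We identify a chamber with the subset of $E_0$ on which it has the opposite direction.

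An ordering is \emph{standard} if it is obtained from $(A_0,\dots,A_d)$ by merging $A_{j-1}$ with $A_j$ for $j$ in some set $K$. Each $S_n$-orbit of triples $(\oo,\oo',\epsilon)$ contains exactly one triple with $\oo'$ standard. Such triples correspond to the marked permutations $\xx=(\sigma,K,\epsilon)$ satisfying (b). Namely, $\sigma(j)$ is the position of $A_j$ after the parts are rearranged into $\oo$, keeping the order of the atoms within each part. Since $\lambda$ is dominant, $r=d$, and these are exactly the admissible $\xx$.

Let $\LL_\xx$ be the simple module of the chamber $\gamma(\xx)$, taken in the coset shifted by $\frac12$ on the inner edges of the atoms in $\epsilon$. The strongly connected components of this chamber form the ordering $\oo$. For $m=w=1$ this uses (b). The modules $\LL_\xx$ are pairwise non-isomorphic.

\begin{proposition}\label{verma}
There is a $\U$-module $\Delta$ with the following properties.
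\begin{enumerate}
\item $\Tor_i^\U(\B,\Delta)=0$ for $i>0$ and $\B\in\HC(\U)$.
\item $L(\oo,\oo',\epsilon)\otimes_\U\Delta$ equals $\LL_\xx$ if $\oo'$ is standard, and is zero otherwise.
\item $\Hom_\U(\mathcal C,\B)\otimes_\U\Delta=\Hom_\U(\mathcal C,\B\otimes_\U\Delta)$ for $\mathcal C,\B\in\HC(\U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Step 1.} For $F\subset E\setminus\mathsf T$ the chamber $F_0=F\cap E_0$ is feasible, because $\mathsf T$ leads to $0$. Put $P_F=\Q\pp_{F_0F_0}$. For $e\in F$, let $P_F\to P_{F\setminus e}$ be right multiplication by $\pp_{F_0,F_0\setminus e}$ if $e\in E_0$, and by $\bar h_e$ otherwise. These maps form a commutative cube. Let $\mathbf K$ be its total complex.

At a chamber $\gamma$, the complex $\mathbf K$ is the Koszul complex over $\PP$ of one element for each $e\notin\mathsf T$. This element is $1$ if $e\in\gamma$, and $\bar h_e$ otherwise. The $\bar h_e$ with $e\notin\mathsf T$ are coordinates of $\PP$. So $\mathbf K$ is a finite flat resolution of a module $\Delta$. Its composition factors are the feasible $\gamma\subset\{t_1,\dots,t_d\}$, each occurring once.

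\textit{Step 2.} By the description of $\U/J_\oo$ as $M(\oo,\oo)$, passing to $\mathbf K/J_\oo\mathbf K$ has two effects. It deletes all chambers that violate the condition in Lemma \ref{ideals}(1), and it sets the outer $\bar h_e$ to zero. Each $F_0$ directs all $t_j$ downwards. So nothing is left unless $\oo$ is standard.

If $\oo$ is standard with set $K$, we are left with the complex of Step 1 for the inner graph. Hence $\Tor_{>0}(\U/J_\oo,\Delta)=0$, and the factors of $\Delta/J_\oo\Delta$ are the feasible $\gamma\subset\{t_j\mid j\in K\}$.

\textit{Step 3.} The bimodule $M(\oo,\oo',\epsilon)$ is projective over $\U/J_{\oo'}$, so its higher $\Tor$ with $\Delta$ vanish too. Suppose that $\Tor_{i+1}(\bullet,\Delta)$ vanishes on $\HC(\U)$, where $i\ge1$. Then $\Tor_i(L(\oo,\oo',\epsilon),\Delta)$ embeds into $\Tor_i(M(\oo,\oo',\epsilon),\Delta)=0$. Descending induction proves (1).

Let $I=L(\oo',\oo',\emptyset)$ be the least nonzero ideal of $\U/J_{\oo'}$. It is idempotent. By (1), $I\otimes\Delta=I(\Delta/J_{\oo'}\Delta)$, which is zero unless $\oo'$ is standard. In the standard case, Lemma \ref{ideals}(1) shows that $I$ kills all factors of $\Delta/J_{\oo'}\Delta$ except $\gamma=\{t_j\mid j\in K\}$. That factor is a submodule by \eqref{mult}, so it equals $I\otimes\Delta$. Now tensor with $M(\oo,\oo',\epsilon)$ to get (2).

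\textit{Step 4.} Resolve $\mathcal C$ by free left modules $F_\bullet$ of finite rank. By (1) and Lemma \ref{basic}(3), the terms and the cohomology of $\Hom(F_\bullet,\B)$ have no higher $\Tor$ with $\Delta$. Since $\Delta$ has finite flat dimension, $\otimes\,\Delta$ commutes with the cohomology of this complex. Degree zero gives (3).
\end{proof}

\section{Simple HC bimodules}\label{simples}
\subsection{Uniqueness}
\begin{proposition}\label{rigid}
A bimodule $\B\in\HC(\A)$ is semisimple if and only if $\B_\dagger$ is. If $\B$ is simple, then $\B_\dagger$ is the multiplicity free sum of one $S_n$-orbit of simple objects, and this orbit determines $\B$.
\end{proposition}
\begin{proof}
\textit{Step 1.} For a simple $L\in\HC(\U)$, let $\mathcal E_L$ be the space of $\U$-bimodule maps $L\to\N(\B)$. Since $L$ is finitely presented, $\mathcal E_L$ is a connection with fiber $\Hom(L,\B_\dagger)$. Thus $\bigoplus_L\mathcal E_L\otimes L$ is a subfamily whose fiber is the socle of $\B_\dagger$. If $\B$ is simple, it follows that $\B_\dagger$ is semisimple and involves a single orbit.

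Now suppose only that $\B_\dagger$ is semisimple. Splitting $\B$, we may assume that it involves just the orbit of $L=L(\oo,\oo',\epsilon)$. Put $\pi=\pi(\oo)$, and let $\L$ be the leaf under $\uL_\pi$. The stabilizer of $L$ is the Young subgroup $W$ of $\pi$. The connection $\mathcal End(\mathcal E_L)$ descends to a connection $\mathcal F$ on $\hreg/W$. By Proposition \ref{dagger}(1), its flat sections form $\End(\B)$.

We will show that $\mathcal F$ is trivial. Then $\End(\B)$ is a matrix algebra of size $\operatorname{rk}\mathcal E_L$. So $\B$ is a sum of copies of one bimodule with $\operatorname{rk}\mathcal E_L=1$, and such a bimodule is simple. This proves all claims, the last one by considering a direct sum of two simple bimodules.

\textit{Step 2.} The group $W$ acts projectively on $L$. Choose a $W$-stable good filtration on $L$. The subspaces $\mathcal E_L\otimes L_{\le j}$ and their $S_n$-translates define a good filtration on $\B[\delta^{-1}]$. By Proposition \ref{finite}, the induced filtration on $\B$ is good. Let $\mathcal G$ be the restriction of the coherent sheaf $\gr\B$ to $\L$.

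Let $\mathcal H\subset\mathcal End(\mathcal G)$ consist of the endomorphisms that commute with $\{f,\bullet\}$ for all $f$ vanishing on $\L$. These operators are $\OO_\L$-linear, so $\mathcal H$ is coherent. For an arbitrary $f$, the commutator with $\{f,\bullet\}$ acts on $\mathcal H$. This action depends only on $f|_\L$ and is a derivation in $f$. Since $\L$ is symplectic, it makes $\mathcal H$ a connection on $\L$.

On the cover $\L'=T^*(\hreg\times\h^{\ell-1})\times\uL_\pi$ of $\L\cap\M^\circ$, the sheaf $\mathcal G$ becomes the tensor product of the pullbacks of $\mathcal E_L$ and $\gr L$. So the pullback of $\mathcal F$ to $\L'/W$ is a subconnection of the pullback of $\mathcal H$.

\textit{Step 3.} We define a morphism $\varsigma:\h/W\to\L$. A point of the affine space $\h/W$ gives a monic polynomial for each part. Let $X_1$ be the direct sum of their companion matrices, with ones below the diagonal. Let $X_2$ be a fixed traceless direct sum of upper triangular Jordan blocks of the same sizes, with distinct eigenvalues. Put $X_k=0$ for $k>2$.

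On each block, $X_1$ and $X_2$ have no common proper invariant subspace. So $(Y_1,Y_2)\mapsto[X_1,Y_1]+[X_2,Y_2]$ maps onto the traceless matrices of that block. If $\pi_0\ne\{0\}$, fix nonzero $p,q$ on its block with $\tr pq=0$. This is possible because $\pi$ is bridgeless. Then solve $\mu=0$ on that block for $Y_1,Y_2$. The solution can be chosen polynomial, as $\h/W$ is affine. Set all remaining entries to zero.

Diagonalizing $X_1$ blockwise lifts $\varsigma|_{\hreg/W}$ to a section of $\L'/W\to\hreg/W$. Hence $\mathcal F$ embeds into the restriction of $\varsigma^*\mathcal H$. The Euler field of $\hreg$ is that of $X_1$, which is ad-locally finite on $\B$. Lemma \ref{trivial} shows that $\mathcal F$ is trivial.
\end{proof}

\begin{corollary}\label{pure}
If all simple subobjects and simple quotients of $\B\in\HC(\A)$ have support of dimension $\dim V(\B)$, then $\B$ is semisimple.
\end{corollary}
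\begin{proof}
Let $I_\dagger$ be the intersection of the $J_\oo$ with $\dim\uL_{\pi(\oo)}<\dim V(\B_\dagger)$. Then $\B/I\B$ and $\Hom_\A(\A/I,\B)$ vanish. By Proposition \ref{dagger}(3), Corollary \ref{slicesimples}(3) applies to $\B_\dagger$. Now use Proposition \ref{rigid}.
\end{proof}

\subsection{Existence}
\begin{proposition}\label{exist}
Every $L(\oo,\oo',\epsilon)$ is a summand of $\B_\dagger$ for some simple $\B\in\HC(\A)$.
\end{proposition}
\begin{proof}
By Proposition \ref{rigid}, it suffices to find it as a composition factor of some $\B_\dagger$. By \eqref{generic}, it is a composition factor of the tensor product of the $L(\oo,\oo,\{b\})$, $b\in\epsilon$, with $L(\oo,\oo',\emptyset)$. So we only need to treat these two kinds of bimodules.

\textit{Step 1: $L(\oo,\oo',\emptyset)$.} Put $\pi=\pi(\oo)$, and let $I_\dagger$ be the intersection of the ideals of all orderings with this $\pi$. By Proposition \ref{dagger}(3) and \eqref{torus},
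\[
\Tor_i^\A(\A/I,\A/I)_\dagger[u^{-1}]=D(T_\pi)\otimes\bigoplus_{\oo,\oo'}L_\oo\otimes\Tor_i^{\U_\pi}(L_\oo^*,L_{\oo'})\otimes L_{\oo'}^* .
\]
So we need one nonzero $\Tor$ group for each pair $\oo,\oo'$. We compute over the algebra $\Q$ of $\Gamma/\pi$. It is the completion of a graded algebra in which $\deg\bar h_e=2$ and $\deg\pp_{\alpha\beta}$ is the number of edges where $\alpha,\beta$ differ.

Let $\alpha,\beta$ be the chambers of $\oo,\oo'$, and put $k=\deg\pp_{\alpha\beta}$. They agree on all edges at $\pi_0$, so every chamber between them is feasible. In internal degree $k$, the reduced bar complex therefore has a basis of strict chains from bottom to top in the Boolean lattice of rank $k$. Its Euler characteristic is the M\"obius function $(-1)^k$, which is nonzero.

\textit{Step 2: reduction for $L(\oo,\oo,\{b\})$.} Put $M=M(\oo,\oo,\{b\})$, and regard $\D\otimes M$ as an $\A^\circ$-bimodule. The fiber of its family is the sum of the $S_n$-translates of $M$. Any nonzero subbimodule of this sum contains a translate of $L(\oo,\oo,\{b\})$. By Proposition \ref{finite}, it is enough to find one nonzero $\fsp_{2\ell}$-finite vector in $\D\otimes M$.

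We work in the $\ZZ/2$-graded algebra $\D\otimes(\U/J_\oo)[u_b^{\pm1/2}]$. Its odd part is $\D\otimes M[u_b^{-1}]$, so $u_b^{k+1/2}\in M$ for $k\gg0$.

\textit{Step 3: the case $w=2$, $b=\pi_0$.} The element $f=\sum_jq_{1j}\partial_{q_{2j}}\in\A$ commutes with $\fsp_{2\ell}$. Its terms commute with each other, and one of them is $u_b$. The other terms shift the outer weights, so they are nilpotent modulo $J_\oo$. The binomial series therefore gives an odd square root $y$ of $f$, and $y^{2k+1}\in M$ for $k\gg0$.

For $a\in\fsp_{2\ell}$ we have $0=[y^2,a]=(2y-\ad y)[y,a]$. Since $y$ is invertible and $\ad y$ is locally nilpotent, $[y,a]=0$. So $y^{2k+1}$ is the required vector.

\textit{Step 4: the case $\ell=2$, $b=\{i,j\}$.} Here $u_b=(X_2)_{ij}(X_2)_{ji}$. Let $C_0$ be the image in $\D\otimes\U/J_\oo$ of the $T$-invariant functions of $X_1,X_2$, and put $C=C_0[u_b^{\pm1/2}]$. Monomials involving an outer edge are nilpotent in $C$. Nonzero elements involving no outer edge are not zero divisors. So all non-nilpotent elements of $C$ are not zero divisors.

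Let $\mathfrak s\cong\fsl_2$ be the subalgebra of $\fsp_4$ that mixes $X_1$ and $X_2$. It consists of first order operators, so it acts on $C$ by even derivations. It kills the coefficients of
\[
P(z)=\det(z-[X_1,X_2]).
\]
Write $X_1=\operatorname{diag}(s_1,\dots,s_n)$. Modulo nilpotents, $P$ is the product of the characteristic polynomials of the blocks, and $y_0=\sqrt{-1}(s_i-s_j)u_b^{1/2}$ is a simple root. Hensel's lemma lifts it to a root $y\in C[P'(y_0)^{-1}]$. Differentiating $P(y)=0$ shows that $\mathfrak s$ kills $y$.

Put $f=yP'(y)$. It differs from $y_0P'(y_0)$ by a nilpotent element. By the binomial formula, $f^k$ and $yf^k$ lie in $\D\otimes(\U/J_\oo\oplus M)$ for $k\gg0$. They are not both even, because $y_0$ is odd. Taking an odd component gives a nonzero $\mathfrak s$-invariant vector in $\D\otimes M$.

The $\mathfrak s$-finite vectors form an $\fsp_4$-submodule. The second simple root subalgebra of $\fsp_4$ is generated by $\tr X_2^2$ and $\tr Y_2^2$. It lies in $(D(\h)\otimes\U)_{\le2}$, so it is locally finite on all of $\D\otimes M$. Our submodule is therefore integrable, and hence a sum of finite dimensional modules.
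\end{proof}

Thus the simple objects $\B_\xx$ of $\HC(\A)$ are indexed by the admissible marked permutations. Their supports are as stated in Theorem \ref{main}.

\section{The category of HC bimodules}\label{category}
\subsection{Marked permutations}
We first describe the edges of the cubes. Fix $\epsilon$ and omit it from the notation.

\begin{lemma}\label{steps}
\begin{enumerate}
\item Suppose that $\gamma(\xx)$ and $\gamma(\yy)$ differ in a single edge $e$. Up to exchanging $\xx$ and $\yy$, we have $\xx=(\sigma,K)$, and for some $j\in K$ one of the following holds:
\begin{itemize}
\item[(i)] $e=t_j$ and $\yy=(\sigma,K\setminus j)$;
\item[(ii)] $\ell=2$, $m=1$, $j\ge2$, $j\pm1\notin K$, $E_{j-1,j}=\{t_j,e\}$, and $\yy=(\sigma\circ(j-1\ \,j),K\setminus j)$.
\end{itemize}
In both cases the set $\sigma(K)$ loses exactly the element $\sigma(j)$, which we call the \emph{label} of the step. Given $\yy$ and the label, $\xx$ is unique.
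\item If $\xx\ne\yy$ span a cube, then their sets $\sigma(K)$ differ.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\gamma(\xx)\cap E_{ij}$ is $\emptyset$, $\{t_j\}$ or $E_{ij}$, and a permutation is determined by its inversions. This gives the two cases. In (ii), an index $j\pm1$ cannot be a succession of both permutations. The label tells us which two atoms of $\yy$ are merged, which gives uniqueness.

For (2), two different steps from one vertex can share a label only if they are (i) and (ii) for the same $j$. These do not lie in a common cube, because $\gamma(\zz)\cap E_{j-1,j}$ is never $\{e\}$. So adjacent edges of the cube have different labels. Going around a square returns $\sigma(K)$ to itself, so opposite sides have equal labels. Thus different directions have different labels, and (2) follows.
\end{proof}

\subsection{The functor and its image}\label{image}
Put $\Phi(\B)=\B_\dagger\otimes_\U\Delta$. By Propositions \ref{verma} and \ref{rigid}, $\Phi$ is exact and $\Phi(\B_\xx)=\LL_\xx$. For $\mathcal C=I$ or $\A/I$, Propositions \ref{dagger} and \ref{verma} give
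\begin{equation}\label{commute}
\Phi(\mathcal C\otimes_\A\B)=\mathcal C_\dagger\otimes_\U\Phi(\B),\qquad\Phi(\Hom_\A(\mathcal C,\B))=\Hom_\U(\mathcal C_\dagger,\Phi(\B)).
\end{equation}
For $\xx$ corresponding to $(\oo,\oo',\epsilon)$, put $J(\xx)=\bigcap_{g\in S_n}J_{g\oo}$, and let $I(\xx)\subset\A$ be the corresponding ideal. By Lemma \ref{ideals}(1), $J(\xx)$ kills $\LL_\yy$ exactly when $J(\xx)\subset J(\yy)$. The ideal $J(\xx)$ and the set $\sigma(K)$ determine each other.

\begin{proposition}\label{full}
The functor $\Phi$ is fully faithful, and its image is closed under subquotients.
\end{proposition}
\begin{proof}
We apply Lemma \ref{ff}. Let $0\to\B_\yy\to\B\to\B_\xx\to0$ be an extension that $\Phi$ splits. If $J(\xx)\not\subset J(\yy)$, then \eqref{commute} shows that $\Hom_\A(\A/I(\xx),\B)$ is a complement to $\B_\yy$. If $J(\yy)\not\subset J(\xx)$, it shows that $I(\yy)\B$ is a complement. If $J(\xx)=J(\yy)$, the two supports agree, and $\B$ splits by Corollary \ref{pure}.
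\end{proof}

Let $\mathcal W$ be the category of finite length $\U$-modules on which all $h_e$ are diagonalizable and whose composition factors are among the $\LL_\xx$.

\begin{lemma}\label{W}
The category $\mathcal W$ is equivalent to $\mathsf B_\lambda$-mod.
\end{lemma}
\begin{proof}
Different $\epsilon$ give different cosets, so fix $\epsilon$. By Theorem \ref{weights}, we must take the quotient of $\Q$ by all $\bar h_e$ and by the idempotents of the feasible chambers not of the form $\gamma(\zz)$. By \eqref{mult}, it has a basis of those $\pp_{\xx\yy}$ for which no such chamber is between $\gamma(\xx)$ and $\gamma(\yy)$. We check that the word ``feasible'' can be dropped.

Let $\gamma$ be an infeasible chamber between $\gamma(\xx)$ and $\gamma(\yy)$, not of the form $\gamma(\zz)$. Among the edges at $A_0$, it can contain only $t_1$. By Lemma \ref{feasible}, $m=w=1$ and the vertex $1$ is a sink. So $t_1$ is the only edge of $\gamma$ at this vertex. As $t_2\notin\gamma$, condition (b) gives $t_1\notin\gamma(\xx)\cap\gamma(\yy)$. Hence $\gamma\setminus t_1$ is also between them, and it is feasible. It is not of the form $\gamma(\zz)$ either. Indeed, such a $\zz$ would have $\sigma(1)=1$, and adding $1$ to its set $K$ would give $\gamma$.
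\end{proof}

\begin{theorem}\label{equivalence}
For dominant $\lambda$, the functor $\Phi$ is an equivalence $\HC(\A_\lambda)\to\mathcal W$.
\end{theorem}
\begin{proof}
\textit{Step 1: outer edges.} Let $M=\Phi(\B)$ and $\gamma=\gamma(\xx)$. We claim that $\bar h_eM_\gamma=0$ for every outer edge $e$ of $\xx$. By \eqref{mult} this holds unless reversing $e$ gives an infeasible chamber or some $\gamma(\yy)$. In the first case, $e$ is the only edge between the first two parts of $\oo$. In the second case, Lemma \ref{steps}(1) shows that $e$ joins two consecutive parts of $\oo$ and is determined by them. So the exceptional edges form a forest on the set of parts. The relations $\dv\bar h=0$ give the claim for them as well.

\textit{Step 2: the image lies in $\mathcal W$.} Suppose that some $\bar h_e$ is nonzero on $M_\gamma$. By Proposition \ref{full} we may replace $M$ by a subquotient of minimal length with this property. Then $\dim M_\gamma=2$, and no nonzero submodule or quotient of $M$ vanishes at $\gamma$.

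Let $M_\beta\ne0$ with $\beta\ne\gamma$. Then $\pp_{\beta\gamma}:M_\gamma\to M_\beta$ is surjective and $\pp_{\gamma\beta}:M_\beta\to M_\gamma$ is injective. So the product of the $\bar h_e$ over the edges where $\beta,\gamma$ differ is nonzero on $M_\gamma$. As $\dim M_\gamma=2$, there is only one such edge. It is inner by Step 1. By Lemma \ref{steps}(1), $\beta=\gamma(\yy)$, where $\yy$ is obtained by splitting a part of $\xx$. In particular $V(\B_\yy)\subset V(\B_\xx)$.

Thus $V(\B)=V(\B_\xx)$, and all simple subobjects and quotients of $\B$ are isomorphic to $\B_\xx$. By Corollary \ref{pure}, $\B$ is semisimple. This is a contradiction.

\textit{Step 3: surjectivity.} We show by induction on length that every $M\in\mathcal W$ is in the image. Any $M$ is a quotient of a direct sum of submodules with simple top. Each of these embeds into a direct sum of its quotients with simple socle. So we may assume that $M$ has simple top $\LL_\xx$ and simple socle $\LL_\yy$, and is not simple.

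By Lemma \ref{W}, $\pp_{\yy\xx}$ takes a generator of $M$ to a generator of the socle. Hence $\xx,\yy$ are distinct and span a cube. By Lemma \ref{steps}(2), $J(\xx)\ne J(\yy)$. If $J(\xx)\not\subset J(\yy)$, multiplication gives an embedding
\[
M\hookrightarrow\Hom_\U(J(\xx),\operatorname{rad}M).
\]
If $J(\yy)\not\subset J(\xx)$, it gives a surjection
\[
J(\yy)\otimes_\U(M/\operatorname{soc}M)\twoheadrightarrow J(\yy)M=M .
\]
By induction and \eqref{commute}, in either case $M$ is a subquotient of an object in the image.
\end{proof}

\subsection{Arbitrary parameters}
\begin{proof}[Proof of Theorem \ref{main}]
The dominant case is Theorem \ref{equivalence} together with Lemma \ref{W}. In general, choose a dominant $\lambda'\in\lambda+\ZZ$. The semi-invariants in the two Hamiltonian reductions give translation bimodules: an $\A_\lambda$-$\A_{\lambda'}$-bimodule $\mathcal T$, and a bimodule $\mathcal T'$ in the other direction. They carry good filtrations and form a Morita context.

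Under \eqref{iso}, the ideals $\mathcal T\mathcal T'$ and $\mathcal T'\mathcal T$ correspond to the two products of $\U_\Gamma(\kappa,\kappa')$ and $\U_\Gamma(\kappa',\kappa)$. Such a product kills $\LL_\alpha$ exactly when $\alpha$ is infeasible for the other parameter. By Lemma \ref{feasible}, a chamber feasible for $\lambda$ is feasible for $\lambda'$. Every proper ideal of $\U$ kills some $\LL_\alpha$, as in the proof of Lemma \ref{ideals}(3). So $\mathcal T\mathcal T'=\A_\lambda$ by Proposition \ref{dagger}(3).

By Morita theory, $\mathcal T$ and $\mathcal T'$ are dual finitely generated projective $\A_{\lambda'}$-modules, and $\mathcal T\otimes\mathcal T'=\A_\lambda$. Hence
\[
\HC(\A_{\lambda'})\to\HC(\A_\lambda),\qquad\B\mapsto\mathcal T\otimes\B\otimes\mathcal T'
\]
is exact and has the fully faithful left adjoint $\mathcal T'\otimes\bullet\otimes\mathcal T$. It is therefore a Serre quotient functor. Neither functor enlarges supports, so the surviving simple objects keep their supports. The object $\B_\xx$ survives if and only if neither of its annihilators contains $\mathcal T'\mathcal T$. By Lemma \ref{ideals}(1), this means that the chambers with component orderings $\oo$ and $\oo'$ are feasible for $\lambda$.

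Let $\oo(\alpha)=(\pi_0,\dots,\pi_k)$, and let $n-c=|\pi_i\cup\dots\cup\pi_k|$ for some $i\ge1$. This union has $(n-c)(w+2(\ell-1)c)$ boundary edges, and each carries an outflow of at least $\frac12$. So feasibility implies $\kappa\ge w/2+(\ell-1)c$, that is,
\begin{equation}\label{cut}
\lambda\le-(\ell-1)c .
\end{equation}
Conversely, suppose that \eqref{cut} holds for every $i$. Put $\frac12$ on all outer edges, except for one edge between each two consecutive parts. The values on the excepted edges are then determined, and they are at least $\frac12$ by \eqref{cut}. Since the parts are strongly connected, this extends to a weight in $\alpha$ of divergence $\kappa$.

The numbers $c$ that occur are the $c_j$ with $j\notin K$ for $\oo'$, and the $c_j$ with $j\notin\sigma(K)$ for $\oo$. Since $\operatorname{Re}\kappa\ge0$, \eqref{cut} holds for $c_j$ exactly when $j\le r$. So $\B_\xx$ survives exactly when condition (a) holds. The quotient category is the module category of the corner of $\mathsf B_{\lambda'}$ at these vertices, and this corner is $\mathsf B_\lambda$.
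\end{proof}

\begin{proof}[Proof of Corollary \ref{blocks}]
Under the hypothesis, condition (b) is vacuous and steps of type (ii) do not occur. So two marked permutations span a cube exactly when they have the same $\sigma$ and $\epsilon$. For fixed $\sigma$ and $\epsilon$, the admissible $K$ form an interval in a Boolean lattice, if there are any. An interval of rank $s$ contributes the factor $\mathsf Z^{\otimes s}$ to $\mathsf B_\lambda$. If $r=d$ and there are no special indices, every set of successions is admissible. Finally, a given $K$ with $|K|=k$ consists of successions for exactly $(d-k)!$ permutations, and $\binom dk(d-k)!=d!/k!$.
\end{proof}

\section{Future work}
Theorem \ref{main} describes $\HC(\A_\lambda)$ as an abelian category. We have not expressed the tensor product in terms of $\mathsf B_\lambda$.

The isomorphism \eqref{iso} has an analogue for any quiver with a loop at each vertex. One may hope that the method extends when each vertex has at least two loops. Our combinatorics, however, uses that any two vertices of $\Gamma$ are adjacent and that all nonzero vertices have the same divergence. Both properties fail for general quivers.

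\end{document}
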